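\documentclass[twoside,centertags]{amsart}

\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ai}{\mathtt{A}_\infty}
\newcommand{\uAi}{\mathtt{uA}_\infty}
\newcommand{\oG}{\mathtt{G}}
\newcommand{\oM}{\mathtt{M}}
\newcommand{\oO}{\mathtt{O}}
\newcommand{\oP}{\mathtt{P}}
\newcommand{\oQ}{\mathtt{Q}}
\newcommand{\oR}{\mathtt{R}}
\newcommand{\oU}{\mathtt{U}}
\newcommand{\oW}{\mathtt{W}}

\begin{document}

\title[The smallest resolution of the unital associative operad]{The smallest cellular resolution of the unital associative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
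We construct a cellular resolution of the operad for topological monoids with exactly one generating cell in each arity. It is homotopy equivalent to the operad of unital associahedra, and no resolution, cellular or differential graded, has fewer generators in any dimension. If the classical associahedra are to be retained, four further cells are necessary and sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Stasheff's associahedra \cite{Sta63} resolve the operad for semigroups with a single generating cell in each arity $n\geq 2$. The standard resolution of the operad for monoids is much larger. Its differential graded (DG) version governs the homotopy unital $A_\infty$-algebras of Fukaya--Oh--Ohta--Ono \cite{FOOO09,Lyu11,HM12}. Muro and Tonks realized it as the cellular chains of a topological operad, made of contractible spaces called unital associahedra \cite{MT14}. This operad has infinitely many generating cells in each arity, and the numbers of generating cells in successive dimensions are the Fibonacci numbers.

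There are reasons to expect that less is needed. Kelly reduced Mac Lane's five axioms for monoidal categories to two \cite{Mac63,Kel64}. A unit up to homotopy on an $A_\infty$-algebra can be made coherent in an essentially unique way \cite[\S5.4.3]{Lur17}, \cite{Mur16}, and forgetting the unit is a finitely presented morphism of moduli stacks \cite{Mur14}. Units have also been described as cancellable idempotents \cite{Saa72,Koc08,JK13} and as idempotent equivalences \cite{Kra21}. These results do not say how small a cofibrant resolution can be. Neither do the minimal models of \cite{Roi18}, whose unit is strict.

In this paper we answer that question. We construct a cellular resolution $\oM$ of the operad for monoids with \emph{exactly one generating cell in each arity} $n\geq0$ (Theorem~\ref{main}). This cell is a vertex for $n=0$, an edge for $n=1$, and has dimension $n-2$ for $n\geq2$. Every resolution, cellular or DG, has at least as many generators in each dimension, and their arities cannot be lowered either (Theorem~\ref{lower}). One consequence is a presentation of monoidal categories with a single coherence axiom (Corollary~\ref{oneaxiom}).

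We also study the resolutions which contain the associahedra. All generating cells of Muro and Tonks with two or more corks can be discarded (Theorem~\ref{onecork}). If other cells are allowed, then two vertices and two edges suffice, and no three cells do (Theorem~\ref{four}). The numbers of generating cells compare as follows.
\[
\begin{array}{l|ccccccc}
\text{dimension}&0&1&2&3&4&5&\cdots\\ \hline
\text{unital associahedra \cite{MT14}}&2&3&5&8&13&21&\cdots\\
\text{Theorem \ref{onecork}}&2&3&3&3&3&3&\cdots\\
\text{Theorem \ref{four}}&3&3&1&1&1&1&\cdots\\
\text{Theorem \ref{main}, the minimum}&2&2&1&1&1&1&\cdots
\end{array}
\]
The attaching maps of $\oM$ are explicit up to dimension $2$. Above that dimension we give explicit homology classes which determine them up to homotopy, but no polytopal description.

The method of building cells from a resolution of a linear invariant goes back to Wall \cite{Wal65}. See \cite{HNP18,GKRW} for related Hurewicz theorems, and \cite{Hoa20} for the cotangent complex of an operad, which is the invariant used here.

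\section{Cellular operads}\label{cells}

All operads are non-symmetric, with composition laws $\circ_i$ and unit $u$. Spaces are compactly generated, and connected spaces are non-empty. We fix a non-zero commutative ring $\Bbbk$. We often write operations as terms in variables, with juxtaposition for a distinguished binary operation $\mu$. Thus $\mu\circ_1\mu$ is $(xy)z$ and $u$ is $x$.

A topological operad $\oP$ is \emph{cellular} if it is the union of a sequence $\oP^{-1}\subset\oP^0\subset\oP^1\subset\cdots$, where $\oP^{-1}=\{u\}$ and $\oP^k$ is obtained from $\oP^{k-1}$ by freely attaching $k$-discs along cellular maps $S^{k-1}\to\oP^{k-1}(n)$. Such a disc is a \emph{generating cell} of dimension $k$ and arity $n$. Each $\oP(n)$ is then a CW-complex. Its cells are indexed by the planar trees with $n$ leaves whose inner vertices are labeled by generating cells of the corresponding arities, and the cell of a tree is the product of its labels. A \emph{cellular suboperad} is the suboperad generated by a set of generating cells, provided it contains their boundaries.

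A \emph{cellular resolution} is a cellular operad whose spaces $\oP(n)$, $n\geq0$, are all contractible. It is a cofibrant resolution of the operad for monoids, which has one point in each arity \cite{BM03,Mur11}. Hence any two cellular resolutions are homotopy equivalent as operads. Cellular morphisms between them, in both directions, are constructed cell by cell.

Let $\oU$ be the $\Bbbk$-linear operad for unital associative algebras, so $\oU(n)=\Bbbk$ has basis the monomial $x_1\cdots x_n$. We call a DG-operad \emph{quasi-free} if its underlying graded operad is free on a set of generators of non-negative degrees. A \emph{DG-resolution} is a quasi-free operad $\oR$ with a quasi-isomorphism $\varepsilon\colon\oR\to\oU$. The cellular chains $C_*(\oP,\Bbbk)$ of a cellular operad are quasi-free on the generating cells, and sending each vertex to the monomial defines $\varepsilon\colon C_*(\oP,\Bbbk)\to\oU$. This is a DG-resolution if $\oP$ is a cellular resolution.

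The associahedra $K_n$ form a cellular operad $\Ai$, with a generating cell $\mu_n$ of arity $n$ and dimension $n-2$ for each $n\geq2$. We now recall the theorem of Muro and Tonks. Consider words $w$ in two letters, $\ell$ for \emph{leaf} and $c$ for \emph{cork}, excluding the empty word and the word $\ell$.

\begin{thm}[{\cite[\S4 and \S5]{MT14}}]\label{mt}
The unital associahedra form a cellular resolution $\uAi\supset\Ai$ with a generating cell $\mu_w$ for each word $w$. If $w$ has $n$ leaves and $m$ corks, then $\mu_w$ has arity $n$ and dimension $2m+n-2$, and $\mu_{\ell^n}=\mu_n$. For suitable orientations, the differential of $\oO=C_*(\uAi,\Bbbk)$ is given by
\[
d\mu_{c\ell}=\mu_2\circ_1\mu_c-u,\qquad d\mu_{\ell c}=\mu_2\circ_2\mu_c-u,
\]
and for all other words by
\begin{equation}\label{dO}
d\mu_w=\sum(-1)^{lp+(l-1)(i+r)+tr}\,\mu_{w'}\circ_i\mu_{w''}.
\end{equation}
The sum runs over all ways of obtaining $w$ by substituting $w''$ for the $i^{\text{th}}$ leaf of $w'$. Here $w''$ has length $l$ and $t$ corks, and $w'$ has $p$ leaves and $r$ corks to the left of its $i^{\text{th}}$ leaf.
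\end{thm}

By \cite[\S4]{MT14}, the boundary of the cell $\mu_w$ lies in the suboperad generated by the closed cells $\mu_{w'}$ and $\mu_{w''}$ for such decompositions of $w$, together with those of the words obtained from $w$ by deleting a cork.

\section{Linearization}

By a \emph{module} we mean an infinitesimal $\oU$-bimodule. This is a sequence of $\Bbbk$-modules $X(n)$, $n\geq0$, with left and right compositions $\circ_i$ by elements of $\oU$ which satisfy the operad axioms. We write $g\in X(n)$ as $g(x_1,\dots,x_n)$. The structure allows us to substitute monomials for the variables, including the empty monomial $1$, and to multiply by monomials on either side. Modules are the same as cosimplicial $\Bbbk$-modules. The codegeneracies substitute $1$ for a variable, and the cofaces are the terms of
\begin{align*}
(\delta g)(x_1,\dots,x_{n+1})={}&x_1g(x_2,\dots,x_{n+1})+\sum_{i=1}^n(-1)^ig(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})\\
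&+(-1)^{n+1}g(x_1,\dots,x_n)x_{n+1}.
\end{align*}
In particular $\delta\delta=0$.

We denote by $F_n$, or $F_ng$, the free module on a generator $g$ of arity $n$. In arity $q$ it has basis
\[
\nu_0\,g(\nu_1,\dots,\nu_n)\,\nu_{n+1},\qquad \nu_0\cdots\nu_{n+1}=x_1\cdots x_q,
\]
where the $\nu_i$ are possibly empty monomials. Hence $F_n(q)$ has rank $\binom{q+n+1}{n+1}$.

Let $\oR$ be a quasi-free operad with a morphism $\varepsilon\colon\oR\to\oU$. Its \emph{linearization} $L\oR$ is the free graded module with a generator $\bar g$ for each generator $g$ of $\oR$, of the same arity and degree. The rules
\[
\bar u=0,\qquad\overline{\xi\circ_i\zeta}=\bar\xi\circ_i\varepsilon(\zeta)+\varepsilon(\xi)\circ_i\bar\zeta
\]
extend $g\mapsto\bar g$ to a map $\oR\to L\oR$. We give $L\oR$ the differential $d\bar g=\overline{dg}$, so that this is a chain map. For a cellular operad we write $L\oP=LC_*(\oP,\Bbbk)$.

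\begin{lem}\label{invariance}
A quasi-isomorphism $\oR\to\oR'$ of quasi-free operads over $\oU$ induces a chain homotopy equivalence $L\oR\to L\oR'$.
\end{lem}

\begin{proof}
DG-operads form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite[Theorem 1.1]{Mur11}. The same is true of complexes of modules. The square-zero extension $X\mapsto\oU\oplus X$, from complexes of modules to DG-operads over $\oU$, preserves both classes, so it is a right Quillen functor. Morphisms $\oR\to\oU\oplus X$ over $\oU$ are derivations, hence the left adjoint sends a quasi-free $\oR$ to $L\oR$. Quasi-free operads are cofibrant, so $L\oR\to L\oR'$ is a quasi-isomorphism by Ken Brown's lemma. Both sides are non-negative complexes of projective modules, so it is a homotopy equivalence.
\end{proof}

The next proof filters by the number of corks, as is also done in \cite{MT14,Mur16}.

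\begin{prop}\label{corks}
The complex $L\Ai$ has differential $d\bar\mu_{n+1}=\delta\bar\mu_n$, $n\geq2$, and no homology in positive degrees. Let $\Ai\subset\oP\subset\uAi$ be a cellular suboperad whose set of words is closed under $w\mapsto w\ell$. Then $L\Ai\to L\oP$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Write the basis element $\nu_0\bar\mu_w(\nu_1,\dots,\nu_n)\nu_{n+1}$ as a string $[a_0|a_1|\cdots|a_{N+1}]$, where $N$ is the length of $w$. The outer entries are $\nu_0$ and $\nu_{n+1}$. The inner entries are the letters of $w$, with the $i^{\text{th}}$ leaf replaced by $\nu_i$. For $0\leq\kappa\leq N$, let $d_\kappa$ multiply $a_\kappa$ and $a_{\kappa+1}$, with the convention that $d_\kappa$ vanishes if either of them is $c$.

A summand of \eqref{dO} contributes to $d\bar\mu_w$ only through a factor of degree zero, which is $\mu_2$ or $\mu_c$. There are three kinds of contributions.
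\begin{itemize}
\item Applying $\varepsilon$ to $\mu_{w'}=\mu_2$ gives $d_0$ if $i=2$, and $(-1)^Nd_N$ if $i=1$.
\item Applying $\varepsilon$ to $\mu_{w''}=\mu_2$ gives $(-1)^\kappa d_\kappa$ with $\kappa=i+r$.
\item Applying $\varepsilon$ to $\mu_{w''}=\mu_c$ gives a string with fewer corks.
\end{itemize}
The same holds for $w=c\ell$ and $w=\ell c$. Therefore the number of corks defines a filtration of $L\oP$, starting at $L\Ai$. On the associated graded complex $d=\sum_\kappa(-1)^\kappa d_\kappa$, except that $d\bar\mu_2=0$.

Since the words of $\oP$ are closed under $w\mapsto w\ell$, we can define a $\Bbbk$-linear map
\[
s[a_0|\cdots|a_{N+1}]=(-1)^{N+1}[a_0|\cdots|a_{N+1}|1].
\]
We have $d_{N+1}s=(-1)^{N+1}\operatorname{id}$ and $d_\kappa s=-sd_\kappa$ for $\kappa\leq N$. So $ds+sd=\operatorname{id}$ on all strings whose word is not $\ell\ell$. This shows that $L\Ai$ is exact in positive degrees and that all other filtration quotients are acyclic.
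\end{proof}

\begin{cor}\label{cotangent}
For any DG-resolution $\oR$, the complex $L\oR$ is chain homotopy equivalent to $L\Ai$. If $\oR$ is obtained by adding generators to $C_*(\Ai,\Bbbk)$, over $\oU$, then $L\oR/L\Ai$ is acyclic.
\end{cor}

\begin{proof}
The morphism $\oO\to\oU$ is a trivial fibration by Theorem~\ref{mt}, so $\varepsilon$ lifts to a quasi-isomorphism $\oR\to\oO$. In the second case we can choose the lift to be the identity on $C_*(\Ai,\Bbbk)$. Now apply Lemma~\ref{invariance}, and Proposition~\ref{corks} with $\oP=\uAi$.
\end{proof}

The following Hurewicz theorem says that $L\oR$ detects the first homology of $\oR$ in positive degrees.

\begin{prop}\label{hurewicz}
Let $\oR$ be quasi-free over $\oU$ and let $k\geq1$. Suppose that $\varepsilon$ induces an isomorphism $H_0(\oR)\cong\oU$ and that $H_j(\oR)=0$ for $0<j<k$. Then $\xi\mapsto\bar\xi$ induces an isomorphism $H_k(\oR)\cong H_k(L\oR)$.
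\end{prop}

\begin{proof}
Killing homology degree by degree, we embed $\oR$ in a DG-resolution $\oR'$ whose new generators have degrees $\geq k+1$. Both $\oR'$ and $L\oR'$ are exact in positive degrees, the latter by Corollary~\ref{cotangent}. By the long exact sequences, it suffices to show that
\[
H_{k+1}(\oR'/\oR)\To H_{k+1}(L\oR'/L\oR)
\]
is an isomorphism. Both quotient complexes vanish in degrees $\leq k$.

In degree $k+1$, the complex $\oR'/\oR$ has as basis the trees with one new label, of degree $k+1$, and all other labels of degree $0$. As $2(k+1)>k+2$, its basis in degree $k+2$ consists of trees of two types:
\begin{enumerate}
\item those with one new label of degree $k+1$, one old label of degree $1$, and all other labels of degree $0$;
\item those with one new label of degree $k+2$ and all other labels of degree $0$.
\end{enumerate}
Cutting a tree around its new label $g$, of arity $n$, leaves one tree below $g$ and $n$ trees above it. Thus $(\oR'/\oR)_{k+1}$ is a direct sum of tensor products of $n+1$ components of $\oR_0$. On trees of type (1), the differential of $\oR'/\oR$ applies $d\colon\oR_1\to\oR_0$ to one of these factors, because $dg\in\oR$. Dividing by these boundaries therefore replaces each $\oR_0$ with $H_0(\oR)=\oU$. The result is the free module $(L\oR'/L\oR)_{k+1}$, and the quotient map is $\xi\mapsto\bar\xi$. Finally, the span of the trees of type (2) maps onto $(L\oR'/L\oR)_{k+2}$. So dividing further by their boundaries gives $H_{k+1}(L\oR'/L\oR)$.
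\end{proof}

\begin{cor}\label{homology}
Take $\Bbbk=\mathbb Z$ and $k\geq1$. Let $\oP$ be a cellular operad with connected spaces such that $H_j(L\oP)=0$ for $1\leq j\leq k$. Then $H_j(\oP(n))=0$ for $1\leq j\leq k$ and all $n$, and $\oP(1)$ is simply connected.
\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{hurewicz} by induction on $j$. The space $\oP(1)$ is a connected topological monoid, so its fundamental group is abelian and coincides with $H_1(\oP(1))=0$.
\end{proof}

\section{Coherence}

Linearization does not see non-abelian fundamental groups, so we treat them separately. For a cellular operad $\oP$, let $\oG(n)$ be the fundamental groupoid of $\oP(n)$ on its set of vertices. These groupoids form an operad $\oG$. We compose morphisms from right to left, using a dot.

An \emph{instance} of a morphism $g$ of arity $n$ is a morphism $s\circ_ig(t_1,\dots,t_n)$, where $s$ and the $t_j$ are vertices. Each $\oG(n)$ is generated by the instances of the generating edges. The \emph{pentagon} for a morphism $a\colon(xy)z\to x(yz)$ is the equation
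\begin{equation}\label{pentagon}
a_{x,y,zv}\cdot a_{xy,z,v}=(x\,a_{y,z,v})\cdot a_{x,yz,v}\cdot(a_{x,y,z}\,v).
\end{equation}

The next result is a variant of Mac Lane's coherence theorem. Its proof uses the pentagon in the manner of \cite{Kel64,Koc08}.

\begin{prop}\label{coherence}
Let $\oP$ be a cellular operad with connected spaces and with $\oP(1)$ simply connected. Suppose that:
\begin{enumerate}
\item the generating vertices are one binary vertex $\mu$ and some vertices of arity $\leq1$;
\item there is a morphism $a\colon(xy)z\to x(yz)$ in $\oG$ satisfying \eqref{pentagon};
\item every generating edge is a composite of instances of $a^{\pm1}$ and instances of morphisms of arity $\leq1$.
\end{enumerate}
Then all spaces $\oP(n)$ are simply connected.
\end{prop}

\begin{proof}
Choose a vertex $e\in\oP(0)$. The map $\oP(0)\to\oP(0)$, $p\mapsto pe$, factors through $\oP(1)$ via $p\mapsto\mu\circ_1p$. It is homotopic to the identity, since $\mu\circ_2e$ is connected to $u$. Hence $\oP(0)$ is simply connected.

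Let $n\geq1$. We regard binary trees as the vertices of $\oP$ built from $\mu$ alone, including $u$. Any vertex $t$ of $\oP(n)$ is uniquely a binary tree $T$ with $n$ leaves, with a unary vertex of $\oP$ inserted in each of its $2n-1$ edges. Indeed, the nodes of $T$ are the occurrences of $\mu$ in $t$ with a leaf above each input. Inserting unary morphisms instead defines a functor
\[
\coprod_T\oG(1)^{2n-1}\To\oG(n)
\]
which is bijective on objects. Let $\oW(n)$ be its image, and put $\oW(0)=\oG(0)$.

The subgroupoids $\oW(n)$ form a suboperad of $\oG$. Grafting two such trees composes two unary labels. Plugging a nullary morphism into a leaf, when $n\geq2$, merges it with the adjacent node and the three labels around that node into a single unary label. In particular $\oW$ contains all instances of morphisms of arity $\leq1$.

Since $\oP(0)$ and $\oP(1)$ are simply connected, each vertex $t$ has a unique morphism $\omega_t$ in $\oW$ to its binary tree $T$, or to $e$ if $t$ is nullary. For $g\colon s\to t$ in $\oG$, put $[g]=\omega_t\cdot g\cdot\omega_s^{-1}$. This defines functors which send $\oW$ to identities and fix the morphisms between binary trees. As $\oW$ is a suboperad,
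\begin{equation}\label{bracket}
[g\circ_ig']=[\,[g]\circ_i[g']\,].
\end{equation}

Consider the following automorphisms of $\mu$:
\[
\sigma_1=[a_{e,x,y}],\qquad\sigma_2=[a_{x,e,y}],\qquad\sigma_3=[a_{x,y,e}].
\]
An instance of $a$ with two nullary arguments lies in $\oW$. Evaluate the pentagon at $(e,e,x,y)$, $(x,e,e,y)$ and $(x,y,e,e)$, and apply $[-]$. By \eqref{bracket} we obtain, respectively,
\[
\sigma_1=\sigma_1^2,\qquad\sigma_2^2=\sigma_2,\qquad\sigma_3=\sigma_3^2.
\]
So all three are identities. By \eqref{bracket} again, the bracket of an instance of $a$ with a nullary argument is an identity. The bracket of any other instance of $a$ is an instance $s\circ_ia(t_1,t_2,t_3)$ in which $s$ and the $t_j$ are binary trees. These instances correspond to the edges of the associahedra.

Now let $g$ be an automorphism of a binary tree in $\oG(n)$. By (3), $g=[g]$ is the composite along a closed edge path of $K_n$. The $2$-faces of $K_n$ are pentagons, which commute by (2), and squares, which commute because the $\circ_i$ are functors of two variables. Since $K_n$ is a convex polytope, $g$ is the identity.
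\end{proof}

\begin{cor}\label{criterion}
Let $\oP\supset\Ai$ be a cellular operad with connected spaces whose generating vertices and edges outside $\Ai$ have arity $\leq1$. If $L\oP/L\Ai$ is acyclic for $\Bbbk=\mathbb Z$, then $\oP$ is a cellular resolution.
\end{cor}

\begin{proof}
By Proposition~\ref{corks} and Corollary~\ref{homology}, the spaces $\oP(n)$ are acyclic and $\oP(1)$ is simply connected. Proposition~\ref{coherence} applies with $a=\mu_3$. Simply connected acyclic CW-complexes are contractible.
\end{proof}

\section{Lower bounds}

The bounds in this section are stated for DG-resolutions. They apply to cellular resolutions on taking cellular chains.

\begin{thm}\label{lower}
Any DG-resolution $\oR$ has:
\begin{enumerate}
\item a generator of degree $0$ and arity $0$;
\item a generator of degree $1$ and arity $1$;
\item for each $k\geq0$, a generator of degree $k$ and arity at least $k+2$.
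\end{enumerate}
In particular, it has at least two generators in each of the degrees $0$ and $1$, and at least one in every higher degree.
\end{thm}

\begin{proof}
(1) We have $\oR(0)_0\neq0$, and a tree without leaves has a label of arity $0$.

(2) Let $\mathtt I$ be the initial operad, which is spanned by $u$. Consider the graded operad morphism $\oR\to\mathtt I$ which kills all generators. If there is no generator of degree $1$ and arity $1$, then it also kills their differentials, so it induces a morphism $\oU\cong H_0(\oR)\to\mathtt I$. This is impossible, because $\mathtt I(0)=0$ and $u\in\oU(1)$ is the composite of a binary and a nullary operation.

(3) By the Dold--Kan correspondence, there is a module $X$ whose normalized cochain complex is $\Bbbk$ concentrated in degree $k+2$. It satisfies $X(n)=0$ for $n<k+2$, and $H^{k+2}(X,\delta)=\Bbbk$. By Proposition~\ref{corks}, $\Hom(L\Ai,X)$ is the complex
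\[
X(2)\stackrel{\delta}\To X(3)\stackrel{\delta}\To X(4)\To\cdots
\]
with $X(2)$ in degree $0$. Hence Corollary~\ref{cotangent} gives $H^k\Hom(L\oR,X)=\Bbbk\neq0$. But $\Hom((L\oR)_k,X)$ is a product with one factor $X(n)$ for each generator of degree $k$ and arity $n$. So one of these arities is at least $k+2$.
\end{proof}

\begin{prop}\label{euler}
Suppose that a DG-resolution $\oR$ is obtained by adding finitely many generators to $C_*(\Ai,\Bbbk)$, over $\oU$. Then in each arity there are as many new generators of even degree as of odd degree. There are at least four new generators in all.
\end{prop}

\begin{proof}
Let $\chi_n$ be the number of new generators of arity $n$ and even degree minus the number of those of odd degree. By Corollary~\ref{cotangent}, $(L\oR/L\Ai)(q)$ is a bounded acyclic complex of finitely generated free $\Bbbk$-modules. Therefore
\[
\sum_n\chi_n\binom{q+n+1}{n+1}=0,\qquad q\geq0.
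\]
These binomial coefficients are polynomials in $q$ of distinct degrees, so all $\chi_n$ vanish. By Theorem~\ref{lower} there are new generators of arities $0$ and $1$, hence at least two of each.
\end{proof}

\section{Associahedra with few unit cells}

We first discard cells from the unital associahedra.

\begin{thm}\label{onecork}
Let $\Ai\subset\oP\subset\uAi$ be a cellular suboperad which contains $\mu_{\ell c}$ and whose set of words is closed under $w\mapsto w\ell$. Then $\oP$ is a cellular resolution. This applies to the suboperad generated by the cells with at most $m$ corks, for any $m\geq1$. It also applies to the suboperad generated by the cells of the words
\[
\ell^{j+2},\qquad c\,\ell^j,\qquad\ell\,c\,\ell^j,\qquad j\geq0.
\]
\end{thm}

\begin{proof}
The boundary of $\mu_{\ell c}$ involves $\mu_c$, so $\oP$ contains $\mu_c$ and $\mu_{c\ell}$. Thus it contains all generating vertices and edges of $\uAi$, and its spaces are connected. Now use Proposition~\ref{corks} and Corollary~\ref{criterion}.

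Each of the sets of words in the statement is closed under passing to a subinterval, replacing a subinterval with $\ell$, and deleting a cork, whenever the result is an allowed word. By the description of boundaries following Theorem~\ref{mt}, it generates a cellular suboperad.
\end{proof}

The dimension of $\mu_w$ has the same parity as its arity. So by Proposition~\ref{euler}, no finite set of cells of $\uAi$ completes $\Ai$ to a resolution. With other cells this is possible.

Let $\oQ$ be obtained from $\Ai$ by attaching a vertex $e$ of arity $0$, a vertex $f$ of arity $1$, and two edges
\[
\alpha\colon ee\To e,\qquad\eta\colon f(e(xe))\To x,
\]
of arities $0$ and $1$. This choice adapts the description of units as cancellable idempotents or idempotent equivalences \cite{Saa72,JK13,Kra21}. Here invertibility is witnessed by one left inverse $f$, and no coherence cell is added.

\begin{thm}\label{four}
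The operad $\oQ$ is a cellular resolution. No cellular resolution is obtained from $\Ai$ by attaching fewer than four cells.
\end{thm}

\begin{proof}
In the set operad $\pi_0\oQ$ the product is associative, $ee=e$, and $f(exe)=x$. Therefore
\[
ex=f(eexe)=f(exe)=x,\qquad xe=f(exee)=x,\qquad f(x)=f(exe)=x.
\]
It follows that the spaces $\oQ(n)$ are connected. The complex $L\oQ/L\Ai$ is
\[
F_0\bar\alpha\oplus F_1\bar\eta\To F_0\bar e\oplus F_1\bar f,\qquad
d\bar\alpha=-\bar e,\quad d\bar\eta=-\bar f(x)-\bar e\,x-x\,\bar e.
\]
This map is an isomorphism, so Corollary~\ref{criterion} applies. The last claim is contained in Proposition~\ref{euler}.
\end{proof}

\section{One cell in each arity}

In this section $\Bbbk=\mathbb Z$ unless otherwise stated. We construct an operad attaining all the bounds of Theorem~\ref{lower} at once. The idea is that evaluating a cell at $(x,e,\dots,e)$ gives a unary cell, which can be made to do the work of a generating one.

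Let $\oM^0$ be freely generated by a binary vertex $\mu$ and a nullary vertex $e$. Let $\oM^1$ be obtained by attaching two edges,
\[
\lambda_x\colon ex\To x,\qquad b_{x,y,z}\colon(xy)z\To(x(yz))e.
\]
We define the following edge paths in $\oM^1$, where arrows pointing to the left are traversed backwards:
\begin{equation}\label{paths}
\begin{aligned}
\rho_x&\colon\ xe\xleftarrow{\lambda_xe}(ex)e\xleftarrow{\lambda_{ex}e}(e(ex))e\xleftarrow{b_{e,e,x}}(ee)x\xrightarrow{\lambda_ex}ex\xrightarrow{\lambda_x}x,\\
a_{x,y,z}&\colon\ (xy)z\xrightarrow{b_{x,y,z}}(x(yz))e\xrightarrow{\rho_{x(yz)}}x(yz),\\
\tau_x&\colon\ x\xleftarrow{\rho_x}xe\xleftarrow{\rho_xe}(xe)e\xrightarrow{a_{x,e,e}}x(ee)\xrightarrow{x\lambda_e}xe\xrightarrow{\rho_x}x.
\end{aligned}
\end{equation}
The paths $\lambda$, $\rho$ and $a$ show that every $\oM^1(n)$ is connected. Let $\oM^2$ be obtained by attaching one $2$-cell of arity $4$ along the loop given by the \emph{twisted pentagon}
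\begin{equation}\label{twisted}
a_{x,y,zv}\cdot a_{xy,z,v}=(x\,a_{y,z,v})\cdot a_{x,yz,v}\cdot(a_{x,y,z}\,v)\cdot(((\tau_xy)z)v).
\end{equation}

An edge path defines a cellular $1$-chain, and hence an element of $L\oM^1$. From \eqref{paths} we read off
\begin{equation}\label{linpaths}
\begin{aligned}
\bar\rho(x)&=-\bar b(1,1,x)-\bar\lambda(x)+\bar\lambda(1)x,\\
\bar a(x,y,z)&=\bar b(x,y,z)+\bar\rho(xyz),\\
\bar\tau(x)&=\bar a(x,1,1)+x\bar\lambda(1)-\bar\rho(x).
\end{aligned}
\end{equation}
The first two equations give
\begin{equation}\label{a11}
\bar a(1,1,x)=\bar\lambda(1)x-\bar\lambda(x),\qquad\bar a(1,1,1)=0.
\end{equation}
The endpoints of the paths give
\begin{equation}\label{lowd}
d\bar a=\delta\bar\mu,\qquad d\bar\tau=0,\qquad d\bar\lambda(1)=-\bar\mu(1,1)-\bar e.
\end{equation}

We now write down the complex $D$ which will be the linearization of $\oM$. In degrees $0$ and $1$ it is $L\oM^1$, and $D_{n-2}=F_ng_n$ for $n\geq4$. Put $t_3=\bar\tau$, $h_3=\bar a$, and for $n\geq4$
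\[
t_n(x)=g_n(x,1,\dots,1),\qquad h_n=g_n-t_n(x_1)x_2\cdots x_n.
\]
For $n\geq3$ define
\begin{equation}\label{dD}
dg_{n+1}=\begin{cases}\delta h_n,&n\text{ even},\\ \delta h_n+t_n(x_1)x_2\cdots x_{n+1},&n\text{ odd}.\end{cases}
\end{equation}
The linearization of the loop \eqref{twisted}, suitably oriented, is $\delta\bar a+\bar\tau(x)yzv=dg_4$. Thus $L\oM^2$ is the truncation $D_{\leq2}$.

\begin{prop}\label{exact}
Formula \eqref{dD} makes $D$ a complex, and $H_k(D)=0$ for $k\geq1$.
\end{prop}

\begin{proof}
For any element $g$ of arity $n\geq1$ in any module, the definition of $\delta$ gives
\begin{equation}\label{restrict}
(\delta g)(x,1,\dots,1)=\begin{cases}x\,g(1,\dots,1)-g(x,1,\dots,1),&n\text{ even},\\ x\,g(1,\dots,1),&n\text{ odd}.\end{cases}
\end{equation}
We have $h_n(x,1,\dots,1)=0$ for $n\geq4$, and $h_3(1,1,1)=0$ by \eqref{a11}. Hence $(\delta h_n)(x,1,\dots,1)=0$ for all $n\geq3$, and \eqref{dD} yields
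\begin{equation}\label{split}
dh_{n+1}=\delta h_n,\qquad dt_{n+1}=\begin{cases}0,&n\text{ even},\\ t_n,&n\text{ odd}.\end{cases}
\end{equation}
Together with \eqref{lowd}, this shows that $d^2=0$, and that there is a chain map
\[
\phi\colon L\Ai\To D,\qquad\bar\mu_2\mapsto\bar\mu,\qquad\bar\mu_n\mapsto h_n\quad(n\geq3).
\]
By Proposition~\ref{corks}, it suffices to prove that the kernel and the cokernel of $\phi$ are acyclic.

For $n\geq3$ put $z_n(x)=\bar\mu_n(x,1,\dots,1)$. The homomorphism $F_1z\to F_n\bar\mu_n$, $z\mapsto z_n$, has the retraction $\bar\mu_n\mapsto z(x_1)x_2\cdots x_n$. So $z_n$ generates a free direct summand $F_1z_n$. Define $E_n=F_1z_n$ for $n\geq4$, and let $E_3\subset F_1z_3$ be the submodule generated by $z_3(1)$. The same splitting, applied to $F_ng_n$, shows that
\begin{equation}\label{dec1}
D_{n-2}\cong(F_n\bar\mu_n/E_n)\oplus F_1t_n,\qquad n\geq4,
\end{equation}
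where the first summand is embedded by $\phi$. We claim that, similarly,
\begin{equation}\label{dec2}
D_1\cong(F_3\bar\mu_3/E_3)\oplus F_0\bar\lambda(1)\oplus F_1t_3.
\end{equation}

A homomorphism from $D_1$ to a module $X$ is a pair $(B,\Lambda)\in X(3)\times X(1)$, the images of $\bar b$ and $\bar\lambda$. Formulas \eqref{linpaths} determine the images $R$, $A$, $T$ of $\bar\rho$, $\bar a$, $\bar\tau$. To prove \eqref{dec2}, we must show that $(B,\Lambda)\mapsto(A,\Lambda(1),T)$ is a bijection onto the set of triples $(A,\Lambda_0,T)\in X(3)\times X(0)\times X(1)$ with $A(1,1,1)=0$. By \eqref{linpaths} and \eqref{a11}, the pair is recovered from the triple as follows:
\begin{align*}
\Lambda(x)&=\Lambda_0x-A(1,1,x),\\
R(x)&=A(x,1,1)+x\Lambda_0-T(x),\\
B(x,y,z)&=A(x,y,z)-R(xyz).
\end{align*}
Conversely, given any such triple, these formulas define elements with $\Lambda(1)=\Lambda_0$ and
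\[
-B(1,1,x)-\Lambda(x)+\Lambda(1)x=R(x).
\]
So the pair $(B,\Lambda)$ gives back $R$, and therefore also $A$ and $T$. This proves the claim.

Since $D_0=F_2\bar\mu\oplus F_0\bar e$, it follows from \eqref{dec1} and \eqref{dec2} that the cokernel of $\phi$ is
\[
F_0\bar e\longleftarrow F_0\bar\lambda(1)\oplus F_1t_3\longleftarrow F_1t_4\longleftarrow F_1t_5\longleftarrow\cdots.
\]
By \eqref{lowd} and \eqref{split}, its differential sends $\bar\lambda(1)$ to $-\bar e$, and for odd $n$ it sends $t_{n+1}$ to $t_n$ and $t_n$ to $0$. So it is acyclic.

The kernel of $\phi$ is $E_3\leftarrow E_4\leftarrow E_5\leftarrow\cdots$. Let $\theta$ be the idempotent endomorphism $z\mapsto x\,z(1)$ of $F_1z$. Its image is generated by $z(1)$. By \eqref{restrict}, the kernel of $\phi$ is isomorphic to
\[
0\longleftarrow\theta F_1\xleftarrow{\ \theta\ }F_1\xleftarrow{\theta-1}F_1\xleftarrow{\ \theta\ }F_1\xleftarrow{\theta-1}\cdots,
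\]
which is acyclic too.
\end{proof}

\begin{thm}\label{main}
There is a cellular resolution $\oM$ with exactly one generating cell in each arity $n\geq0$. This cell has dimension $0$ for $n=0$, dimension $1$ for $n=1$, and dimension $n-2$ for $n\geq2$. Moreover, $\oM^2$ is the operad defined above and $L\oM=D$. In every dimension, $\oM$ has the smallest number of generating cells of any cellular resolution.
\end{thm}

\begin{proof}
We show by induction on $k\geq2$ that there is an operad $\oM^k$ with the required generating cells in dimensions $\leq k$, with $L\oM^k=D_{\leq k}$, and whose spaces are $(k-1)$-connected.

Let $k=2$. The spaces of $\oM^2$ are connected, and $H_1(L\oM^2)=0$ by Proposition~\ref{exact}. So $\oM^2(1)$ is simply connected by Corollary~\ref{homology}. In particular the loop $\tau$ is null-homotopic in $\oM^2$. Hence \eqref{twisted} implies that $a$ satisfies the ordinary pentagon \eqref{pentagon}. The edge $\lambda$ is unary, and $b_{x,y,z}=\rho_{x(yz)}^{-1}\cdot a_{x,y,z}$ with $\rho$ unary. By Proposition~\ref{coherence}, all spaces $\oM^2(n)$ are simply connected.

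Suppose that $\oM^k$ has been constructed. The classical Hurewicz theorem and Proposition~\ref{hurewicz} give isomorphisms
\[
\pi_k(\oM^k(n))\cong H_k(\oM^k(n))\cong H_k(D_{\leq k})(n)=\ker\bigl(d\colon D_k(n)\to D_{k-1}(n)\bigr).
\]
For $n=k+3$, the cycle $dg_{k+3}$ therefore corresponds to a unique homotopy class of maps $S^k\to\oM^k(k+3)$. We define $\oM^{k+1}$ by attaching one $(k+1)$-cell along a cellular representative. The linearization of its cellular boundary is $dg_{k+3}$, so $L\oM^{k+1}=D_{\leq k+1}$.

By Proposition~\ref{exact} and Corollary~\ref{homology}, the homology of $\oM^{k+1}(n)$ vanishes in degrees $1,\dots,k$. This space is simply connected, since it has the same $2$-skeleton as $\oM^2(n)$. Hence it is $k$-connected, which completes the induction.

Put $\oM=\bigcup_k\oM^k$. The CW-complex $\oM(n)$ has the same $k$-skeleton as $\oM^k(n)$, so it is $(k-1)$-connected for every $k$, and therefore contractible. Minimality follows from Theorem~\ref{lower}.
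\end{proof}

\begin{cor}
For any non-zero commutative ring $\Bbbk$, the operad $C_*(\oM,\Bbbk)$ is a cofibrant resolution of $\oU$ with exactly one generator in each arity. No DG-resolution has fewer generators in any degree. There are quasi-isomorphisms in both directions between $C_*(\oM,\Bbbk)$ and the operad $\oO$ for homotopy unital $A_\infty$-algebras.
\end{cor}

\begin{proof}
Combine Theorems~\ref{main} and~\ref{lower}. The quasi-isomorphisms are induced by cellular morphisms between the cellular resolutions $\oM$ and $\uAi$.
\end{proof}

The cells of dimension $\leq2$ have the following meaning in category theory.

\begin{cor}\label{oneaxiom}
Let $\mathcal C$ be a category with an object $e$ and a functor $\mathcal C\times\mathcal C\to\mathcal C$, $(x,y)\mapsto xy$. The monoidal structures on $\mathcal C$ with this tensor product and unit object are in bijection with the pairs of natural isomorphisms
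\[
\lambda_x\colon ex\To x,\qquad b_{x,y,z}\colon(xy)z\To(x(yz))e
\]
satisfying the single axiom \eqref{twisted}, where $\rho$, $a$ and $\tau$ are defined by \eqref{paths}.
\end{cor}

\begin{proof}
The fundamental groupoids of $\oM^2$ on its vertices form the operad in groupoids generated by the objects $\mu$ and $e$ and the isomorphisms $\lambda$ and $b$, subject to \eqref{twisted}. By Theorem~\ref{main}, it has exactly one morphism between any two objects of the same arity. The operad for monoidal categories has the same objects, and it has the same property by Mac Lane's coherence theorem \cite{Mac63}. So the two operads are isomorphic, by an isomorphism which is the identity on objects.
\end{proof}

Kelly's two axioms \cite{Kel64} refer to the usual three constraints $a$, $\lambda$ and $\rho$. The reduction to one axiom uses different structure maps, in the same way as the small size of $\oM$ requires giving up the suboperad $\Ai$, by Proposition~\ref{euler}.

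\end{document}
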